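\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\midp}{\mathbin{\#}}

\title{Short proofs of the flat plane and flat torus theorems\\
for spaces with bicombings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Descombes and Lang extended Gromov's flat plane criterion for hyperbolicity
and the Flat Torus Theorem to metric spaces with a convex geodesic bicombing.
We give short, elementary proofs of both results. The plane is obtained as a
limit of flat strips, and a brief induction shows that wide strips are the
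only obstruction to hyperbolicity. The periodic flat is obtained by repeatedly
taking midpoints between an equivariant map and its translates. This requires
no barycenters, axes or fixed point theorems, and it works for bicombings that
are not consistent.
\end{abstract}


\section{Introduction}

Flat subspaces of a nonpositively curved space can often be detected by coarse
or algebraic means. A proper cocompact $\CAT(0)$ space that fails to be
hyperbolic contains a Euclidean plane~\cite{Gro,Bri}, and a free abelian
subgroup of a group acting properly and cocompactly on such a space preserves
a flat of the same rank (see~\cite{GroW,LawY} for manifolds and Chap.~II.7
of~\cite{BriH} in general). Bowditch~\cite{Bow} carried these facts over to
Busemann spaces, where the flats are normed spaces. Descombes and
Lang~\cite{DesL} then showed that convexity of the distance is needed only
along a selected family of geodesics. The aim of this note is to prove the two
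main theorems of~\cite{DesL} from scratch, with much less machinery.

We adopt their conventions. A {\em bicombing} on a metric space $X = (X,d)$ is
a map $\sig \colon X \times X \times [0,1] \to X$ such that, for all
$x,y,x',y' \in X$ and $t \in [0,1]$,
\begin{enumerate}
\item[\rm (i)]
$\sig(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$;
\item[\rm (ii)]
$\sig(x,y,t) = \sig(y,x,1-t)$;
\item[\rm (iii)]
$d(\sig(x,y,t),\sig(x',y',t)) \le (1-t)\,d(x,x') + t\,d(y,y')$.
\end{enumerate}
A curve $\xi \colon I \to X$, defined on an interval, is a
{\em $\sig$-geodesic} if
\[
\sig(\xi(r),\xi(s),t) = \xi((1-t)r + ts)
\quad \text{for all $r,s \in I$ and $t \in [0,1]$,}
\]
and $\sig$ is {\em consistent} if every $\sig(x,y,\cdot)$ is a
$\sig$-geodesic. The first result is Theorem~1.1 in~\cite{DesL}.

\begin{Thm}[Flat plane] \label{Thm:plane}
Suppose that $X$ is a proper, cocompact metric space carrying a consistent
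bicombing. Then either $X$ is hyperbolic or some normed plane embeds
isometrically into $X$, but not both.
\end{Thm}

For a group $A$ of isometries, $\sig$ is {\em $A$-equivariant} if
$\alpha\,\sig(x,y,t) = \sig(\alpha x,\alpha y,t)$ for all $\alpha \in A$.
The second result contains Theorem~1.2 in~\cite{DesL}.

\begin{Thm}[Flat torus] \label{Thm:torus}
Suppose that a group $\Gam$ acts properly and cocompactly by isometries on a
proper metric space $X$, and let $a \mapsto \alpha_a$ be an isomorphism from
$\Z^n$, $n \ge 1$, onto a subgroup $A$ of\/ $\Gam$. If $X$ carries an
$A$-equivariant bicombing, then there are a norm $\|\cdot\|$ on $\R^n$ and an
isometric embedding $f \colon (\R^n,\|\cdot\|) \to X$ such that
\begin{equation} \label{eq:equiv}
f(p+a) = \alpha_a f(p) \quad \text{for all $p \in \R^n$ and $a \in \Z^n$.}
\end{equation}
\end{Thm}

In~\cite{DesL} the bicombing is in addition assumed to be consistent and
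$\Gam$-equivariant. As explained there, the work of Descombes~\cite{Des},
which rests on barycenters and metric differentiation, yields the flats in
both theorems without consistency, but leaves undecided whether $A$ acts on
the flat. Theorem~\ref{Thm:torus} shows that this can be achieved. In
particular it applies whenever the space acted upon is proper and injective,
since injective spaces have bicombings equivariant under all isometries
(Proposition~3.8 in~\cite{Lan}). Our proof of Theorem~\ref{Thm:plane} does use
consistency.

We fix some terminology. {\em Cocompact} refers to the action of the isometry
group. If a group acts properly on a proper space, then for each point $x$
and each $R$ only finitely many of its elements move $x$ by at most $R$.
The space $X$ is {\em hyperbolic} if there is a $\delta \ge 0$ such that
\[
(x|z)_p \ge \min\{(x|y)_p,(y|z)_p\} - \delta
\quad \text{for all $p,x,y,z \in X$,}
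\]
where $(x|y)_p := \frac12(d(p,x) + d(p,y) - d(x,y))$. Restrictions and affine
reparametrizations of $\sig$-geodesics are $\sig$-geodesics, and by~(iii)
the function $s \mapsto d(\xi(s),\eta(s))$ is convex for any two
$\sig$-geodesics on a common interval. A {\em $\sig$-line} is a unit speed
$\sig$-geodesic defined on $\R$. Two $\sig$-lines $\xi,\eta$ are
{\em parallel}\/ if $d(\xi(s),\eta(s))$ is bounded.

Here is an outline, with the sources of the ideas involved.
Sect.~\ref{Sect:strips} contains the flat strip lemma. It is due to Descombes
and Lang (Proposition~2.1 in~\cite{DesL}) and, for Busemann spaces, to
Bowditch (Lemma~1.1 in~\cite{Bow}); we include a condensed form of the
argument from~\cite{DesL}. In Sect.~\ref{Sect:planes} we deduce
Theorem~\ref{Thm:plane}. The proof in~\cite{DesL} goes through ruled surfaces
in fat triangles, asymptotic rays and a criterion for flat half-planes. We
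replace all this by a dichotomy: either radial projections contract, and then
an induction gives the inequality for Gromov products directly, or there are
parallel lines far apart. No originality is claimed for the plan of passing
through wide strips, which is in the spirit of~\cite{Bow}, or for the general
principle that contraction forces hyperbolicity (compare Theorem~2.3
in~\cite{MasM}).

Theorem~\ref{Thm:torus} is proved in Sect.~\ref{Sect:tori}, which is
independent of the two sections before it. The original proof uses the
barycenters of~\cite{EsSH}, sets of minimal displacement, a fixed point theorem
of Goebel and Koter, a random walk estimate, axes that are $\sig$-lines, and
finally an averaging of a cone of rays. We keep the idea of averaging, but the
only tool is a classical remark from the theory of axial isometries (compare
Chap.~II.6 of~\cite{BriH}): an isometry $\gam$ moves the midpoint of $x$ and
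$\gam x$ by at most $\frac12\,d(x,\gam^2x)$. Displacements of commuting
isometries have been reduced one after the other, by means of barycenters, in
Proposition~4.4 of~\cite{DesL} and in Proposition~2.13 of~\cite{AbbHPZ}; the
latter produces an equivariant coarsely Lipschitz map from $\R^n$. The new
point is to carry out such a reduction not for $A$ acting on $X$, but for
$\Q^n$ acting by translation on the equivariant maps $\R^n \to X$. The
concluding compactness and rigidity steps are essentially those of Lemma~4.3
and Proposition~6.2 in~\cite{DesL}.


\section{Flat strips} \label{Sect:strips}

We first show that the ruled surface between two parallel $\sig$-lines is flat.

\begin{Lem}[Flat strip] \label{Lem:strip}
Let $\sig$ be a consistent bicombing on a metric space $X$, and let $\xi,\eta$
be parallel $\sig$-lines with disjoint images. Then the map
\[
f \colon \R \times [0,1] \to X, \quad f(s,t) := \sig(\xi(s),\eta(s),t),
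\]
is an isometric embedding with respect to some norm $N$ on $\R^2$.
\end{Lem}

\begin{proof}
For $u \in \R$, the function $s \mapsto d(\xi(s),\eta(s+u))$ is convex and
bounded, hence equal to a constant $\nu(u) > 0$. Put $N(a,b) := |b|\,\nu(a/b)$
for $b \ne 0$ and $N(a,0) := |a|$. Then $N$ is absolutely homogeneous and
positive away from the origin. It is also continuous, because $\nu$ is
continuous and $\bigl|\nu(u) - |u|\bigr| \le \nu(0)$.

Let $s,u \in \R$, $b \in (0,1]$, and $s' := s + bu$. The function
$h(t) := d(f(s,t),f(s',t+b))$ is convex on $[0,1-b]$. We have
\begin{align*}
f(s,0) &= \sig(\xi(s'),\xi(s'-u),b), & f(s',b) &= \sig(\xi(s'),\eta(s'),b), \\
f(s,1-b) &= \sig(\eta(s),\xi(s),b), & f(s',1) &= \sig(\eta(s),\eta(s+u),b).
\end{align*}
By~(iii), $h(0)$ and $h(1-b)$ are at most $b\,\nu(u) = N(bu,b)$, and so is
every $h(t)$. Thus
\begin{equation} \label{eq:strip}
d(f(p),f(q)) \le N(q-p)
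\end{equation}
whenever $p,q \in \R \times [0,1]$ have distinct second coordinates. Extend
the segment from $p$ to $q$ to a segment joining the two boundary lines. For
its endpoints, \eqref{eq:strip} is an equality by the definition of $\nu$.
Since $N$ is additive along the segment, the triangle inequality forces
equality for $p,q$ as well. By continuity, equality holds for all
$p,q \in \R \times [0,1]$. Consequently $N$ satisfies the triangle inequality
for short vectors, and by homogeneity for all vectors.
\end{proof}


\section{Flat planes} \label{Sect:planes}

In this section $\sig$ is a consistent bicombing on $X$. Once a base point
$p \in X$ is chosen, we write $|x| := d(p,x)$ and, for $0 \le t \le |x|$, we
let $x_t$ be the point of $\sig(p,x,\cdot)$ at distance $t$ from $p$. By
consistency, $t \mapsto x_t$ is a $\sig$-geodesic, and $(x_s)_t = x_t$ for
$t \le s$.

Let $r > 0$. We call $\sig$ {\em $r$-contracting} if for every $K > 0$ there is
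an $L(K) > 0$ such that, for all $p,x,y \in X$ and $t \ge 0$,
\begin{equation} \label{eq:contr}
d(x,y) \le K \ \text{ and } \ |x|,|y| \ge t + L(K)
\quad \Longrightarrow \quad d(x_t,y_t) \le r.
\end{equation}

\begin{Prop} \label{Prop:hyp}
If $\sig$ is $r$-contracting for some $r > 0$, then $X$ is hyperbolic.
\end{Prop}

\begin{proof}
Put $l := L(2r)$ and $c := l + L(l)$, and fix a base point $p$. We claim that
for all $x,w \in X$,
\begin{equation} \label{eq:claim}
d(x_t,w_t) \le r \quad \text{whenever $0 \le t \le |x| - d(x,w) - c$.}
\end{equation}
Note that $|x|,|w| \ge t + c$ for such $t$. We argue by induction on
$\lceil d(x,w)/l \rceil$. If $d(x,w) \le l$, the claim follows
from~\eqref{eq:contr} with $K = l$. Otherwise let $v$ be the point at distance
$l$ from $w$ on a geodesic from $w$ to $x$. Then
$t + l \le |x| - d(x,v) - c$, so $d(x_{t+l},v_{t+l}) \le r$ by the induction
hypothesis. As $|v|,|w| \ge t + c = (t+l) + L(l)$, \eqref{eq:contr} gives
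$d(v_{t+l},w_{t+l}) \le r$. Hence $d(x_{t+l},w_{t+l}) \le 2r$, and
\eqref{eq:contr}, applied to these two points with $K = 2r$,
yields~\eqref{eq:claim}.

Any geodesic from $x$ to $y$ contains a point $w$ with
$|x| - d(x,w) = |y| - d(y,w) = (x|y)_p$. So~\eqref{eq:claim} shows that
$d(x_t,y_t) \le 2r$ for $0 \le t \le (x|y)_p - c$. Now let $x,y,z \in X$ and
$t := \min\{(x|y)_p,(y|z)_p\} - c$. If $t \ge 0$, then $d(x_t,z_t) \le 4r$,
hence
\[
d(x,z) \le (|x| - t) + 4r + (|z| - t),
\]
that is, $(x|z)_p \ge t - 2r$. For $t < 0$ the last inequality is trivial.
Thus $X$ is hyperbolic with $\delta = c + 2r$.
\end{proof}

If contraction fails, compactness produces parallel lines and hence a strip.

\begin{Prop} \label{Prop:wide}
Suppose that $X$ is proper and cocompact and that $\sig$ is not
$r$-contracting. Then the strip $\R \times [0,r]$ embeds isometrically into $X$
with respect to a norm $N$ satisfying $N(1,0) = N(0,1) = 1$ and
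$N(a,b) \ge |a|$ for all $a,b \in \R$.
\end{Prop}

\begin{proof}
There is a $K > 0$ such that for every integer $k \ge 1$ we can find
$p,x,y \in X$ and $t_k \ge 0$ with
\[
d(x,y) \le K, \quad T := \min\{|x|,|y|\} \ge t_k + k, \quad
d(x_{t_k},y_{t_k}) > r.
\]
Since $\bigl| |x| - |y| \bigr| \le K$, we have $d(x_T,y_T) \le 2K$, and by
convexity $d(x_t,y_t) \le 2Kt/T$ for $t \in [0,T]$. In particular
$r < 2Kt_k/k$, so $t_k \to \infty$. The unit speed $\sig$-geodesics
$\xi_k(s) := x_{t_k+s}$ and $\eta_k(s) := y_{t_k+s}$, defined for
$s \in [-t_k,k]$, satisfy
\begin{equation} \label{eq:parallel}
d(\xi_k(s),\eta_k(s)) \le 2K, \quad
d(\xi_k(0),\eta_k(0)) \ge r, \quad
d(\xi_k(s),\eta_k(s')) \ge |s - s'|,
\end{equation}
the last by comparing distances from $p$.

Choose isometries $\gam_k$ such that the sequence $\gam_k\xi_k(0)$ is bounded.
Then $\gam_k\xi_k$ and $\gam_k\eta_k$ are $\sig_k$-geodesics for the consistent
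bicombing $\sig_k(x,y,t) := \gam_k\sig(\gam_k^{-1}x,\gam_k^{-1}y,t)$.
By~(i) and~(iii), the $\sig_k$ are uniformly bounded and equicontinuous on
bounded sets. By the Arzel\`a--Ascoli theorem, along a subsequence $\sig_k$,
$\gam_k\xi_k$ and $\gam_k\eta_k$ converge uniformly on compact sets. The
limits are a consistent bicombing $\sig'$ and two $\sig'$-lines $\xi,\eta$,
which inherit~\eqref{eq:parallel}. These lines are therefore parallel, and
$d(\xi(s),\eta(s)) = d(\xi(0),\eta(0)) \ge r$ for all $s$, so by the third
inequality their images are disjoint.

Now Lemma~\ref{Lem:strip}, applied to $\sig'$, embeds $\R \times [0,1]$
isometrically for a norm with $N(1,0) = 1$, $N(0,1) \ge r$, and
$N(u,1) = d(\xi(0),\eta(u)) \ge |u|$ for all $u$. It remains to stretch the
second coordinate by the factor $N(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:plane}]
A normed plane is not hyperbolic, for by scaling it would be $0$-hyperbolic
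and hence an $\R$-tree. So the two alternatives exclude each other.

Suppose that $X$ is not hyperbolic. By Propositions~\ref{Prop:hyp}
and~\ref{Prop:wide}, for every integer $k \ge 1$ there are a norm $N_k$ as in
Proposition~\ref{Prop:wide} and a map $f_k \colon \R \times [-k,k] \to X$ with
$d(f_k(p),f_k(q)) = N_k(q-p)$. By cocompactness we may assume that the sequence
$f_k(0,0)$ is bounded. As $N_k(a,b) \le |a| + |b|$, the $f_k$ and $N_k$ are
uniformly Lipschitz. Along a subsequence they converge to a map
$f \colon \R^2 \to X$ and a seminorm $N$ with $d(f(p),f(q)) = N(q-p)$. Since
$N(a,b) \ge |a|$ and $N(0,1) = 1$, $N$ is a norm.
\end{proof}


\section{Flat tori} \label{Sect:tori}

Now let $\sig$ be any bicombing on $X$. We only use its midpoints
$x \midp y := \sig(x,y,\frac12)$, which satisfy
\begin{equation} \label{eq:mid}
x \midp y = y \midp x, \qquad
d(x \midp y,x' \midp y') \le \tfrac12\,d(x,x') + \tfrac12\,d(y,y').
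\end{equation}
For a map $g \colon \R^n \to X$, not necessarily continuous, and for
$v \in \R^n$, put
\[
D_g(v) := \sup_{p \in \R^n} d(g(p),g(p+v)), \qquad
(M_vg)(p) := g(p) \midp g(p+v).
\]
The function $D_g$ is even and subadditive. The operator $M_v$ improves it at
$v$ and does no harm elsewhere:

\begin{Lem}[Halving] \label{Lem:halving}
We have $D_{M_vg} \le D_g$ on $\R^n$, and $D_{M_vg}(v) \le \frac12\,D_g(2v)$.
\end{Lem}

\begin{proof}
The first assertion is immediate from the inequality in~\eqref{eq:mid}. For the
second, compare $(M_vg)(p) = g(p) \midp g(p+v)$ with
$(M_vg)(p+v) = g(p+2v) \midp g(p+v)$. By~\eqref{eq:mid}, these points are at
distance at most $\frac12\,d(g(p),g(p+2v))$.
\end{proof}

In the situation of Theorem~\ref{Thm:torus}, we call a map on $\R^n$ or $\Q^n$
{\em equivariant} if it satisfies~\eqref{eq:equiv}. Since $\sig$ is
$A$-equivariant, every $M_v$ takes equivariant maps to equivariant maps. We
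write $|\cdot|_\infty$ for the maximum norm on $\R^n$ and
$\lfloor p \rfloor \in \Z^n$ for the coordinatewise integer part of $p$.

\begin{proof}[Proof of Theorem~\ref{Thm:torus}]
We begin by defining $\|\cdot\|$. Fix $x \in X$, consider the equivariant map
$g(p) := \alpha_{\lfloor p \rfloor}x$, and put $D := D_g$. As
$D(a) = d(x,\alpha_ax)$ for $a \in \Z^n$ and
$|\lfloor p+v \rfloor - \lfloor p \rfloor|_\infty \le |v|_\infty + 1$, there is
a constant $C$ with $D(v) \le C(|v|_\infty + 1)$ for all $v$. Since $D$ is even
and subadditive,
\[
\|v\| := \limsup_{t \to \infty} \frac{D(tv)}{t} \le C|v|_\infty
\]
defines a seminorm on $\R^n$. For $a \in \Z^n$, $y \in X$ and integers
$m \ge 0$ we have $D(ma) \le m\,d(y,\alpha_ay) + 2\,d(x,y)$, and
$D(ta) - D(\lfloor t \rfloor a)$ is bounded. Hence
\begin{equation} \label{eq:lower}
\|a\| \le d(y,\alpha_ay) \quad \text{for all $a \in \Z^n$ and $y \in X$.}
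\end{equation}

Next we improve $g$. Let $v_1,v_2,\ldots$ be an enumeration of $\Q^n$. For
$k \ge 1$, let $g_k$ be the equivariant map obtained from $g$ by applying, for
$i = 1,\ldots,k$ in turn, the $k$ operators
\[
M_{2^{k-1}v_i},\ M_{2^{k-2}v_i},\ \ldots,\ M_{2v_i},\ M_{v_i}
\]
in the order listed. By Lemma~\ref{Lem:halving}, $D_{g_k} \le D$ and
$D_{g_k}(v_i) \le 2^{-k}D(2^kv_i)$ for $i \le k$. Therefore
\begin{equation} \label{eq:upper}
\limsup_{k \to \infty} D_{g_k}(v) \le \|v\| \quad \text{for all $v \in \Q^n$.}
\end{equation}

Now we pass to a limit. Choose $\gam_k \in \Gam$ such that the sequence
$\gam_kg_k(0)$ is bounded. For each standard basis vector $e$ of $\Z^n$, the
element $\gam_k\alpha_e\gam_k^{-1}$ moves $\gam_kg_k(0)$ by
$d(g_k(0),g_k(e)) \le D(e)$, so it moves $x$ by a bounded amount. As the action
is proper, there is an infinite set of indices $k$ on which each of these $n$
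conjugates is constant. We keep only these indices and fix one of them, say
$j$. Then $\gam_j^{-1}\gam_k$ commutes with $A$, so the maps
$f_k := \gam_j^{-1}\gam_k \circ g_k$ are equivariant. Moreover, the sequence
$f_k(0)$ is bounded, and $D_{f_k} = D_{g_k} \le D$. Since $X$ is proper, a
diagonal subsequence converges pointwise on $\Q^n$ to an equivariant map $f$.
By~\eqref{eq:upper}, $d(f(p),f(p+v)) \le \|v\|$ for all $p,v \in \Q^n$.

This inequality is automatically an equality. Indeed, take an integer $m \ge 1$
with $mv \in \Z^n$. By~\eqref{eq:lower} and equivariance,
\[
m\|v\| \le d(f(p),f(p+mv)) \le d(f(p),f(p+v)) + (m-1)\|v\|.
\]
As $X$ is complete, $f$ extends by continuity to an equivariant map
$f \colon \R^n \to X$ with $d(f(p),f(q)) = \|q-p\|$ for all $p,q \in \R^n$.

Finally, suppose that $\|v\| = 0$ for some $v \ne 0$. Then the points
$a = \lfloor kv \rfloor$, $k \ge 1$, form an infinite subset of $\Z^n$, and
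$d(f(0),\alpha_af(0)) = \|a\| = \|a - kv\| \le C$ for each of them. This is
impossible for a proper action, so $\|\cdot\|$ is a norm.
\end{proof}


\end{document}
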